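\documentclass[draftcls, onecolumn]{IEEEtran}

\usepackage{amsfonts,amssymb,amsmath,bm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Code}{\bm{\mathcal{C}}}
\newcommand{\dmin}{d_{\text{min}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Elias Bound for General Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Dalai's bound on the minimum distance of codes, which allows infinite distances and unifies the Elias bound with the bounds of Lov\'asz and Marton on graph capacity. The known proofs count types in order to extract a structured subcode, and then apply a spectral estimate or a sphere packing bound to it. We instead apply a thresholded form of Bessel's inequality to the whole code and take one expectation. The only tools are the Cauchy--Schwarz, Markov and Chebyshev inequalities. The argument gives an explicit inequality at every block length, from which the theorem and its version for edge-weighted graphs follow in full generality.
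\end{abstract}

\section{Introduction}

How far apart the words of a long code can be, at a given rate, is one of the oldest questions in coding theory. If some pairs of symbols are declared to be infinitely distant, the question also contains the problem of graph capacity. The two cases have their own classical tools. For finite distances there is the Elias bound, with its extensions by Berlekamp \cite{berlekamp}, Blahut \cite{blahut} and Piret \cite{piret}. For graph capacity there is the theta function of Lov\'asz \cite{lovasz}, which Marton \cite{marton} adapted to codes of a given composition.

Dalai \cite[Th.~6]{dalai} proved one bound which contains all of these. His proof keeps the two stages of the Elias scheme. A subcode is first extracted whose words all have the same joint type with an auxiliary sequence, and a Lov\'asz-type estimate is then applied to this subcode.

In this paper we show that the first stage can be dropped. Bessel's inequality holds for nearly orthogonal vectors once a constant is subtracted from each term and the negative terms are discarded. In this form it applies to the entire code, for every auxiliary sequence, and it can therefore be averaged. No type class has to be counted and no distribution has to be rounded to a type. The bound itself is Dalai's, and our contribution is the proof. It is contained in Section~\ref{sec:proof} and uses no result from the papers cited above.

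\section{Notation and Problem Definition}

\subsection{Minimum Distance of Codes}

Logarithms are natural, $t^+=\max\{t,0\}$ and $e^{-\infty}=0$. Terms with zero weight are omitted from weighted sums.

Let $\X$ be a finite alphabet. A \emph{distance} is any symmetric function $d:\X\times\X\to[0,\infty]$ which vanishes on the diagonal. For sequences in $\X^n$ we put $d(\bm{x},\bm{x}')=\sum_i d(x_i,x_i')$. A code $\Code\subseteq\X^n$ with $M$ words has rate $\frac1n\log M$. Its minimum distance $\dmin(\Code)$ is the least distance between two different words, taken to be $\infty$ if $M=1$. The code has composition $P_n$ if each symbol $x$ occurs $nP_n(x)$ times in each word. The quantity to be bounded is
\begin{equation}
\delta^*(R,P)=\sup\,\limsup_{n\to\infty}\frac1n\dmin(\Code_n),
\end{equation}
where the supremum is over all sequences of codes $\Code_n\subseteq\X^n$ with rates at least $R$ and compositions $P_n\to P$.

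\subsection{Graph Theoretic Formulation}

The same data can be described by a graph $G$ on $\X$ with edge weights $g(x,x')=e^{-d(x,x')}$. Weights multiply over the coordinates of sequences. For $\epsilon\in[0,1)$, a subset of $\X^n$ is \emph{$\epsilon^n$-stable} if all weights between its distinct elements are at most $\epsilon^n$. Equivalently, it is a code with minimum distance at least $n\log(1/\epsilon)$. We write $C(G,P;\epsilon)$ for the supremum of $\limsup_n\frac1n\log|\Code_n|$ over sequences of such sets with compositions $P_n\to P$.

\subsection{The $\vartheta$ Function}

We recall the definitions of \cite{dalai}. For $\rho>0$, a \emph{representation of degree $\rho$} is a family of unit vectors $\{u_x\}_{x\in\X}$ in a Hilbert space such that
\begin{equation}
|u_x^\dagger u_{x'}|\leq e^{-d(x,x')/\rho}\qquad\text{for all }x,x'.
\label{eq:rep}
\end{equation}
For a distribution $Q$ on $\X$, let
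\begin{equation}
\vartheta(\rho,Q)=\inf_{\{u_x\},f}\ \sum_x Q(x)\log\frac{1}{|u_x^\dagger f|^2},
\end{equation}
where $\{u_x\}$ ranges over these representations and $f$, called the \emph{handle}, over unit vectors. An orthonormal family shows that this value is finite.

Now let $F$ be a distribution on a finite set $\A$, and let $V=\{V_a\}_{a\in\A}$ be a family of distributions on $\X$. We write $FV=P$ if $\sum_aF(a)V_a(x)=P(x)$ for all $x$, and we then set
\begin{equation}
\vartheta(\rho,V|F)=\sum_a F(a)\vartheta(\rho,V_a),\qquad
I(F,V)=\sum_{a,x}F(a)V_a(x)\log\frac{V_a(x)}{P(x)}.
\end{equation}

\section{Previous Proofs of the Bound}
\label{sec:previous}

The result which we prove again is the following.

\begin{theorem}[{Dalai \cite[Th.~6]{dalai}}]
\label{th:main}
Let $\rho>0$ and $FV=P$. Then
\begin{equation}
R>I(F,V)+\vartheta(\rho,V|F)\quad\Longrightarrow\quad
\delta^*(R,P)\leq\rho\,\vartheta(\rho,V|F).
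\end{equation}
\end{theorem}

We know of two derivations. We describe them first, then some related arguments for the Hamming distance, and finally the idea of our proof.

\subsection{Dalai's Proof}

The proof in \cite{dalai}, a special case of which appeared in \cite{dalai-isit}, has three steps.
\begin{enumerate}
\item A covering lemma in the style of Blahut \cite[Lemma~3]{dalai} produces a sequence $\bm{a}\in\A^n$ and a subcode of $Me^{-n(I(F,V)+o(1))}$ words with a prescribed joint type with $\bm{a}$. This relies on the estimates for the sizes of type classes and shells \cite{csiszar-korner}.
\item The words of the subcode are mapped to tensor products of vectors, all equally close to one handle. An estimate of the largest eigenvalue of their Gram matrix shows that two of them have a large inner product \cite[Lemma~2]{dalai}.
\item The requirement that $F(a)V_a(x)$ be a joint type is removed in the limit. This step is only indicated in \cite{dalai}. To carry it out, one constructs approximating joint types with marginal exactly $P_n$ and controls the bound along them.
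\end{enumerate}

\subsection{Dalai and Winter's Proof}

Dalai and Winter \cite{dalai-winter} obtain the bound as a special case of a more general one. They keep the first and third steps. In place of the second they use a sphere packing bound for classical-quantum channels with conditional composition constraints, which is a considerably deeper result.

\subsection{Channel Arguments for the Hamming Distance}

Alrabiah and Guruswami \cite{alrabiah-guruswami} derive the binary Elias bound, and much stronger bounds, by sending a random codeword through a channel and applying a strong converse. Akhiiarov, Boyvalenkov, Cherkashin and Raigorodskii \cite{abcr} extend this method to $q$-ary codes of constant composition. Both works estimate the expected Hamming distance between the transmitted and the decoded word. For the distances considered here, such an expectation can be infinite.

\subsection{Our Proof}

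We keep the tensor product vectors of Lov\'asz and Dalai, and we generate $\bm{a}$ with a memoryless channel, as in the works just mentioned. The simplification comes from Lemma~\ref{le:bessel} below. Unlike \cite[Lemma~2]{dalai}, it assumes nothing about the position of the vectors relative to the handle. Hence there is no reason to make the codewords equally close to the handle, which was the purpose of the first and third steps.

The ingredients have classical sources. The lemma amounts to Bombieri's extension of Bessel's inequality \cite{bombieri}, applied to the terms above a threshold, and the same extension underlies \cite[Lemma~2]{dalai}. The idea of averaging truncated weights whose sum is everywhere at most one is Blichfeldt's \cite{blichfeldt}, and Rankin \cite{rankin} used it for spherical caps. The use of Chebyshev's inequality on a likelihood ratio comes from Wolfowitz's strong converse \cite{wolfowitz}, \cite[Sec.~5.8]{gallager}.

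\section{Proof of the Bound}
\label{sec:proof}

\subsection{A Bound at Finite Length}

Fix $\rho>0$, a distribution $F$ on $\A$ with all $F(a)>0$, and a channel $W$ from $\X$ to $\A$ with transition probabilities $W_x(a)$. For each $a$, fix a representation $\{u_{a,x}\}_{x\in\X}$ of degree $\rho$ and a handle $f_a$ such that
\[
b(a,x):=|u_{a,x}^\dagger f_a|^2>0\qquad\text{for all }x.
\]
Define two linear functions of a distribution $Q$ on $\X$ by
\begin{equation}
T(Q)=\sum_{x,a}Q(x)W_x(a)\log\frac{1}{b(a,x)},\qquad
J(Q)=\sum_{x,a}Q(x)W_x(a)\log\frac{W_x(a)}{F(a)}.
\label{eq:TJ}
\end{equation}
Let $K>0$ bound the absolute values of both logarithms over all pairs with $W_x(a)>0$.

\begin{theorem}
\label{th:finite}
Every code $\Code$ of length $n$ with $M$ words of composition $P_n$ satisfies
\begin{equation}
\min\left\{\frac{\dmin(\Code)}{\rho},\ \log M-nJ(P_n)\right\}\leq nT(P_n)+4K\sqrt{n}+\log 4.
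\label{eq:finite}
\end{equation}
\end{theorem}

The geometry needed for this theorem is the following lemma. For $\gamma=0$ it is Bessel's inequality.

\begin{lemma}
\label{le:bessel}
Let $\gamma\geq0$, and let $v_1,\ldots,v_M$ be unit vectors with $|v_i^\dagger v_j|\leq\gamma$ for $i\neq j$. Then, for every unit vector $w$,
\[
\sum_{i=1}^M\left(|v_i^\dagger w|^2-\gamma\right)^+\leq1.
\]
\end{lemma}

\begin{IEEEproof}
Put $c_i=v_i^\dagger w$. Deleting the vectors which contribute zero to the sum, we may assume that $M\geq1$ and $|c_i|^2>\gamma$ for all $i$. Let $S=\sum_i|c_i|^2>0$ and $z=\sum_ic_iv_i$, so that $z^\dagger w=S$. Using the Cauchy--Schwarz inequality in the first and last steps,
\[
S^2\leq\|z\|^2\leq S+\gamma\Big(\sum_i|c_i|\Big)^2\leq S+\gamma MS.
\]
Division by $S$ gives $S-\gamma M\leq1$, which is the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:finite}]
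Let $\gamma=e^{-\dmin(\Code)/\rho}$. Write $\bm{b}(\bm{a},\bm{x})$, $\bm{W}_{\bm{x}}(\bm{a})$ and $\bm{F}(\bm{a})$ for the products of $b(a_i,x_i)$, $W_{x_i}(a_i)$ and $F(a_i)$ over the $n$ coordinates.

For any $\bm{a}\in\A^n$, the unit vectors $u_{a_1,x_1}\otimes\cdots\otimes u_{a_n,x_n}$, $\bm{x}\in\Code$, have pairwise inner products of modulus at most $\gamma$, by \eqref{eq:rep}. Lemma~\ref{le:bessel} with $w=f_{a_1}\otimes\cdots\otimes f_{a_n}$ gives
\begin{equation}
\sum_{\bm{x}\in\Code}\big(\bm{b}(\bm{a},\bm{x})-\gamma\big)^+\leq1\qquad\text{for all }\bm{a}\in\A^n.
\label{eq:gauge}
\end{equation}

Choose $\bm{X}$ uniformly from $\Code$, draw $\bm{A}$ from $\bm{W}_{\bm{X}}$, and set
\[
B=\bm{b}(\bm{A},\bm{X}),\qquad
L=\frac{\bm{W}_{\bm{X}}(\bm{A})}{\bm{F}(\bm{A})},\qquad
Z=\frac{(B-\gamma)^+}{L}.
\]
In the expectation of $Z$ the factor $\bm{W}_{\bm{x}}(\bm{a})$ cancels, so \eqref{eq:gauge} gives
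\begin{equation}
\E[Z]\leq\frac1M\sum_{\bm{a}}\bm{F}(\bm{a})\sum_{\bm{x}\in\Code}\big(\bm{b}(\bm{a},\bm{x})-\gamma\big)^+\leq\frac1M.
\label{eq:mean}
\end{equation}
Given $\bm{X}$, each of $\log B$ and $\log L$ is a sum of $n$ independent terms of modulus at most $K$, and so has variance at most $nK^2$. Their conditional means are $-nT(P_n)$ and $nJ(P_n)$ for every codeword. The Markov and Chebyshev inequalities therefore give
\begin{align*}
\Prob[Z>3/M]&\leq 1/3,\\
\Prob[\log B<-nT(P_n)-2K\sqrt n]&\leq 1/4,\\
\Prob[\log L>nJ(P_n)+2K\sqrt n]&\leq 1/4.
\end{align*}
Some outcome avoids all three events. For that outcome, the inequality $B\leq\gamma+ZL$ yields
\[
e^{-nT(P_n)-2K\sqrt n}\leq e^{-\dmin(\Code)/\rho}+\frac3M\,e^{nJ(P_n)+2K\sqrt n}\leq4e^{-\mu+2K\sqrt n},
\]
where $\mu$ is the minimum in \eqref{eq:finite}. Taking logarithms completes the proof.
\end{IEEEproof}

\subsection{The Elias Bound}

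It remains to choose the channel and the vectors and to let $n$ grow.

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
Remove from $\A$ the letters with $F(a)=0$. Put $W_x(a)=F(a)V_a(x)/P(x)$ if $P(x)>0$, and $W_x=F$ otherwise. Since $FV=P$, this is a channel and $P(x)W_x(a)=F(a)V_a(x)$ for all $a,x$. Hence
\[
J(P)=I(F,V),\qquad T(P)=\sum_{a,x}F(a)V_a(x)\log\frac{1}{b(a,x)}.
\]
Given $\eta>0$, choose representations and handles with $T(P)<\vartheta(\rho,V|F)+\eta$. A small perturbation of the handles preserves this strict inequality and makes every $b(a,x)$ positive, because finitely many hyperplanes have a dense complement.

Take any sequence of codes $\Code_n$ with compositions $P_n\to P$. By linearity, $T(P_n)\to T(P)$ and $J(P_n)\to J(P)$. Divide \eqref{eq:finite} by $n$, let $n\to\infty$, and then let $\eta\to0$. This gives
\begin{equation}
\limsup_{n\to\infty}\ \min\left\{\frac{\dmin(\Code_n)}{n\rho},\ \frac{\log|\Code_n|}{n}-I(F,V)\right\}\leq\vartheta(\rho,V|F).
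\label{eq:limit}
\end{equation}
If the rates are at least $R$, the second entry of the minimum is at least $R-I(F,V)$, which exceeds $\vartheta(\rho,V|F)$ by hypothesis. So the upper limit of the first entry is at most $\vartheta(\rho,V|F)$.
\end{IEEEproof}

Exchanging the roles of the two entries in \eqref{eq:limit} gives the statement for graphs.

\begin{theorem}[{Dalai \cite[Th.~7]{dalai}}]
\label{th:graph}
Let $\rho>0$ and $FV=P$. Then
\begin{equation}
0\leq\epsilon<e^{-\rho\vartheta(\rho,V|F)}\quad\Longrightarrow\quad
C(G,P;\epsilon)\leq I(F,V)+\vartheta(\rho,V|F).
\end{equation}
\end{theorem}

\begin{IEEEproof}
For $\epsilon^n$-stable sets, the first entry in \eqref{eq:limit} is at least $\rho^{-1}\log(1/\epsilon)>\vartheta(\rho,V|F)$. So the upper limit of the second entry is at most $\vartheta(\rho,V|F)$.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{th:finite} holds for every $n$ and every composition, with no integrality condition on $W$. Its remainder has order $\sqrt n$. When a suitable joint type exists, counting gives a remainder of order $\log n$, so we claim no improvement in the lower order terms.
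\end{remark}

\section{Analysis of the Bound}

We close by showing how the two classical cases appear in this argument. Both consequences are already in \cite{dalai}, and neither is needed for the proof above.

\subsection{Graph Capacity}

Let $\A$ have one element. Then $L=1$, the variable $B$ is constant, and \eqref{eq:gauge} is simply
\[
M\big(e^{-nT(P_n)}-e^{-\dmin(\Code)/\rho}\big)^+\leq1.
\]
Suppose further that $d$ is infinite between distinct non-adjacent vertices of an ordinary graph, and zero otherwise. A stable set has $\dmin=\infty$, so its rate is at most $T(P_n)$. This is the argument of Lov\'asz in Marton's constant composition form. The general proof is thus an average of this argument over $\bm{a}$, and the threshold $\gamma$ accounts for finite distances.

\subsection{Squared Euclidean Distances}

Suppose that $d(x,x')=\|y_x-y_{x'}\|^2$ for points $y_x$ of a euclidean space, and let $D=\max d$. For such points the matrix with entries $e^{-d(x,x')/\rho}$ is positive semidefinite \cite{schoenberg}. Hence there are unit vectors with $u_x^\dagger u_{x'}=e^{-d(x,x')/\rho}$. For a distribution $Q$, put
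\[
\Delta(Q)=\sum_{x,x'}Q(x)Q(x')d(x,x'),\qquad \bar u=\sum_xQ(x)u_x.
\]
Jensen's inequality, and the estimates $e^{-t}\leq1-t+t^2/2$ for $t\geq0$ and $\log t\leq t-1$, give respectively
\[
\sum_xQ(x)\log\frac{1}{|u_x^\dagger\bar u|^2}\leq\frac{2\Delta(Q)}{\rho},\qquad
\log\|\bar u\|^2\leq-\frac{\Delta(Q)}{\rho}+\frac{D^2}{2\rho^2}.
\]
With the handle $\bar u/\|\bar u\|$ used in \cite{dalai}, we get $\vartheta(\rho,Q)\leq\Delta(Q)/\rho+D^2/(2\rho^2)$. If $FV=P$ and $R>I(F,V)$, Theorem~\ref{th:main} therefore applies for all large $\rho$, and in the limit
\begin{equation}
\delta^*(R,P)\leq\sum_aF(a)\Delta(V_a).
\end{equation}
The choice $\A=\X$, $F=P$ is Blahut's bound. For the binary Hamming distance, take $F$ and $P$ uniform and $V_0(1)=V_1(0)=\lambda$. We obtain $\delta^*(R,P)\leq2\lambda(1-\lambda)$ for $R>\log2-h(\lambda)$, where $h$ is the binary entropy function. This is the bound of Elias.

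\end{document}
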